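\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\def\Om{\Omega}
\def\cd{\partial}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb R}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\def\B{\mathcal B}
\def\E{\mathcal E}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\Wo}[1]{\overset{\circ}{W}{}^1_{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Elliptic equations with a drift from $BMO^{-1}$:\\ solvability and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\div(a\nabla u)+b\cdot\nabla u=-\div f$ in a bounded Lipschitz domain. The drift $b$ is a distribution with $\div b\le0$ or, more generally, one for which the operator is coercive. Chernobai and Shilkin obtained solvability in $W^1_p$ for some $p>2$, and H\"older continuity, when $b$ lies in the weak Morrey space $L^{2,n-2}_w$. We show that the operator is an isomorphism from $\Wo p$ onto $W^{-1}_p$ for some $p>2$ if and only if $b\in BMO^{-1}$. For a drift of norm $M\ge1$ one can take $p=2+c/M$ and, if $n\ge3$, the H\"older exponent $e^{-CM}$. The constants in the estimates do not depend on the drift. Both rates are optimal, even within the weak Morrey class.
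\end{abstract}

\section{Introduction and Main Results}

Let $\Om$ be a bounded Lipschitz domain in $\R^n$, $n\ge2$. This paper concerns the problem
\begin{equation}\label{Eq}
\left\{\quad\begin{gathered}
Lu:=-\div(a\nabla u)+b\cdot\nabla u=-\div f\quad\mbox{in }\Om,\\
u|_{\cd\Om}=0.
\end{gathered}\right.
\end{equation}
All coefficients are real. The matrix $a$ is measurable, not necessarily symmetric, and for some $\nu\in(0,1]$
\begin{equation}\label{Ell}
a(x)\xi\cdot\xi\ge\nu|\xi|^2,\qquad |a(x)\xi|\le\nu^{-1}|\xi|,\qquad x\in\Om,\ \xi\in\R^n.
\end{equation}
The model drift, which comes from the axially symmetric Navier--Stokes equations, is
\begin{equation}\label{Model}
b_\alpha(x)=-\alpha\,\frac{x'}{|x'|^2},\qquad x'=(x_1,x_2,0,\dots,0),\qquad \alpha>0.
\end{equation}
It is not square integrable near the set $\{x'=0\}$. It belongs to the weak Morrey space $L^{2,n-2}_w(\Om)$ and satisfies
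\begin{equation}\label{Sign}
\div b\le0\quad\mbox{in }\mathcal D'(\Om).
\end{equation}
For $n\ge3$ and every $b\in L^{2,n-2}_w(\Om)$ satisfying \eqref{Sign}, Chernobai and Shilkin \cite[Theorems 1.1 and 1.2]{CS} proved that \eqref{Eq} is uniquely solvable in $W^1_p(\Om)$ for some $p>2$, and that the solution is H\"older continuous if $f\in L_q(\Om)$, $q>n$. We determine the class of drifts for which $L$ is an isomorphism in these spaces, and we find how the two exponents depend on the size of the drift.

We allow $b$ to be any vector-valued distribution on $\Om$. For $u\in C^\infty(\Om)$ and $\eta\in C_0^\infty(\Om)$ put
$$
\B[u,\eta]:=\langle b,\eta\nabla u\rangle,\qquad
\E[u,\eta]:=\int_\Om a\nabla u\cdot\nabla\eta\,dx+\B[u,\eta].
$$
In place of \eqref{Sign} we require only coercivity:
\begin{equation}\label{Coer}
\E[\eta,\eta]\ge\nu\,\|\nabla\eta\|_{L_2(\Om)}^2,\qquad\forall\,\eta\in C_0^\infty(\Om).
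\end{equation}
Since $\B[\eta,\eta]=-\frac12\langle\div b,\eta^2\rangle$, this follows from \eqref{Ell} and \eqref{Sign}.

We write $b\in BMO^{-1}(\Om)$ if $b=\div F$ in $\Om$, that is $b_j=\cd_kF_{jk}$, for some matrix $F\in BMO(\R^n)$. The matrix need not be skew-symmetric. The infimum of the $BMO$ seminorms of such $F$ is denoted by $\|b\|_*$. For $1<r\le n$ there are continuous inclusions
\begin{equation}\label{Incl}
L^{r,n-r}(\Om)\subset L^{r,n-r}_w(\Om)\subset L^{1,n-1}(\Om)\subset BMO^{-1}(\Om),
\end{equation}
see Section \ref{Aux}. If $b\in BMO^{-1}(\Om)$ and \eqref{Coer} holds, the form $\B$ may be unbounded on $\Wo2\times\Wo2$, as it is for \eqref{Model}. However, for every $p>2$ it extends continuously to $W^1_p(\Om)\times\Wo{p'}(\Om)$, see Proposition \ref{Form}. We keep the notation $\B$, $\E$ for the extensions.

\begin{definition}
Let $b\in BMO^{-1}(\Om)$, let \eqref{Ell} and \eqref{Coer} hold, and let $p>2$, $f\in L_2(\Om)$. A $p$-weak solution of \eqref{Eq} is a function $u\in\Wo p(\Om)$ such that
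\begin{equation}\label{Id}
\E[u,\eta]=\int_\Om f\cdot\nabla\eta\,dx,\qquad\forall\,\eta\in C_0^\infty(\Om).
\end{equation}
\end{definition}

For $b\in L_{p'}(\Om)$ this is the notion used in \cite{CS}. Our two main theorems are as follows.

\begin{theorem}\label{T1}
Let $n\ge2$, $b\in\mathcal D'(\Om)$, and let \eqref{Ell} and \eqref{Coer} hold. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $b\in BMO^{-1}(\Om)$;
\item[\rm(b)] for some $p\in(1,\infty)$, $L$ extends from $C_0^\infty(\Om)$ to a bounded operator $\Wo p(\Om)\to W^{-1}_p(\Om)$;
\item[\rm(c)] for some $p>2$, $L$ extends to an isomorphism $\Wo p(\Om)\to W^{-1}_p(\Om)$.
\end{itemize}
Moreover, there is $c_0=c_0(n,\nu,\Om)\in(0,1)$ such that if $\|b\|_*\le M$ and
\begin{equation}\label{Range}
2<p\le2+\frac{c_0}{1+M},
\end{equation}
then {\rm(c)} holds for this $p$. For every $f\in L_p(\Om)$ the problem \eqref{Eq} then has exactly one $p$-weak solution, and
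\begin{equation}\label{Main}
\|\nabla u\|_{L_p(\Om)}\le\frac2\nu\,\|f\|_{L_p(\Om)}.
\end{equation}
\end{theorem}

In particular, uniqueness holds in $\bigcup_{p>2}\Wo p(\Om)$, and we may speak of \emph{the} solution.

\begin{theorem}\label{T2}
Let $n\ge3$, $\|b\|_*\le M$, and let \eqref{Ell} and \eqref{Coer} hold. If $f\in L_q(\Om)$, $n<q<\infty$, then the solution of \eqref{Eq} satisfies
$$
\|u\|_{C^\mu(\bar\Om)}\le c\,\|f\|_{L_q(\Om)},\qquad \mu=\min\Big\{1-\frac nq,\ e^{-C_0(1+M)}\Big\}.
$$
Here $C_0=C_0(n,\nu,\Om)$ and $c=c(n,\nu,q,\Om)$ do not depend on $M$.
\end{theorem}

To state the optimality of the exponents, let $a=I$ and consider all drifts with $\div b\le0$ and $\|b\|_*\le M$. Let $p_*(M)$ be the supremum of those $p>2$ for which the solution lies in $W^1_p(\Om)$ for all such drifts and all $f\in L_p(\Om)$. Let $\mu_*(M)$ be the supremum of those $\mu\in(0,1)$ for which it lies in $C^\mu(\bar\Om)$ for all such drifts and all $f\in L_\infty(\Om)$.

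\begin{theorem}\label{T3}
There are $c,C>0$, depending only on $n$ and $\Om$, such that for all $M\ge1$
$$
\frac cM\le p_*(M)-2\le\frac CM,
$$
$$
e^{-CM}\le\mu_*(M)\le e^{-cM}\quad(n\ge3),\qquad
\frac1{1+CM}\le\mu_*(M)\le\frac1{1+cM}\quad(n=2).
$$
If $\cd\Om$ is $C^\infty$-smooth, these bounds hold for all $M>0$. The same statements are true if $p_*$ and $\mu_*$ are defined with $\|b\|_{L^{2,n-2}_w(\Om)}$ in place of $\|b\|_*$.
\end{theorem}

The last theorem shows that an estimate of the form \eqref{Main} fails for $p<2$, and also in critical spaces slightly larger than $BMO^{-1}$, however small the drift is. Recall that the Besov space $\dot B^{-1}_{\infty,s}(\R^n)$ is contained in $BMO^{-1}$ for $s\le2$.

\begin{theorem}\label{T4}
Let $a=I$ and $0\in\Om$.
\begin{itemize}
\item[\rm(i)] Let $1<p<2$ and $b=b_\alpha$ with $0<\alpha<\frac2p-1$. There is no constant $c$ such that the solution satisfies $\|\nabla u\|_{L_p(\Om)}\le c\|f\|_{L_p(\Om)}$ for all $f\in L_\infty(\Om)$.
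\item[\rm(ii)] There are smooth divergence-free drifts $b_k$, uniformly bounded $f_k$, and corresponding solutions $u_k\in C_0^\infty(\Om)$, such that $b_k\to0$ in $\dot B^{-1}_{\infty,s}(\R^n)$ for every $s>2$, while $\|\nabla u_k\|_{L_p(\Om)}\to\infty$ for every $p>2$.
\end{itemize}
\end{theorem}

We now compare these results with earlier work on existence, uniqueness and continuity.

For $b=0$, higher integrability of the gradient is Meyers' theorem \cite{Me}. Drifts in the weak Lebesgue space $L_{n,w}$ with a sign condition on the divergence were treated by Kim and Tsai \cite{KT} and by Kwon \cite{Kw}. The passage to $L^{2,n-2}_w$ was made in \cite{CS}, where the a priori estimates use only the norm in $L^{r,n-r}$ with $r>\frac{2n}{n+2}$. For divergence-free drifts in $BMO^{-1}$, solvability in $W^1_2$ can be found in \cite{Zh} and higher integrability in \cite{FP,SSSZ}. An example in \cite{FP} shows that the exponent cannot be arbitrarily large.

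Maz'ya and Verbitsky \cite{MV} proved that, on $\R^n$, the form $\B$ is bounded in the Dirichlet norm exactly when $b$ is the sum of a divergence-free field in $BMO^{-1}$ and a form-bounded field $v$, meaning $\|v\eta\|_{L_2}\le c\|\nabla\eta\|_{L_2}$. Regularity theory for drifts of this kind is developed in \cite{Ha,MP}. This class does not contain \eqref{Model}. Theorem \ref{T1} can be read as a counterpart of the criterion of \cite{MV} for $p>2$: for coercive operators the separate condition on $v$ disappears.

Apart from \cite{CS}, the closest work is that of Kinzebulatov and Vafadar \cite{KV}; see also \cite{KV2}. They obtain interior H\"older and $W^1_p$ estimates for drifts in $L^{1,n-1}$, to which a divergence-free field in $BMO^{-1}$ may be added. In \cite{KV} both the positive and the negative part of $\div b$ must be form-bounded functions, which again excludes \eqref{Model}. Their Theorem 3 shows that the limit of the solutions of regularized problems does not depend on the regularization, under the extra assumption $b\in L_s$ with $s$ close enough to $2$. They ask whether this assumption can be removed. Corollary \ref{Stab} shows that it can.

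H\"older continuity for divergence-free drifts in $BMO^{-1}$ was proved in \cite{FV,SSSZ}, and up to the boundary in \cite{LP}. Under \eqref{Sign}, a priori H\"older estimates for $b\in L^{r,n-r}$, $r>n/2$, are due to Nazarov and Ural'tseva \cite{NU}. For equations without drift, a lower bound for the H\"older exponent of exponential type in the ellipticity goes back to Bombieri and Giusti \cite{BG}, and Guerra \cite{Gu} recently showed that it is optimal for $n\ge3$. Theorems \ref{T2} and \ref{T3} give the analogous statement for the norm of the drift.

\medskip
A few remarks on the method and on the scope of the results:
\begin{itemize}
\item As in \cite{MV}, we split $b$ into a solenoidal and a potential part. We observe that, for $b\in BMO^{-1}$, coercivity forces the potential part to be a function in $L^{r,n-r}$, locally, for every $r<2$.
\item In place of Gehring's lemma we use the test function of Iwaniec and Sbordone \cite{IS} and an analytic family, in the spirit of Shneiberg \cite{Sh}. Shneiberg's theorem itself does not apply, because $L$ may be unbounded for $p=2$. At this endpoint we use only positivity.
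\item Condition \eqref{Coer} cannot be dropped. Let $n\ge3$, $\Om=B_1$, $a=I$, $b=\kappa x/|x|^2$. By Hardy's inequality, \eqref{Coer} holds for some $\nu$ exactly when $\kappa<\frac{n-2}2$. For $\frac{n-2}2<\kappa<n-2$ and $p>2$ close to $2$, the function $|x|^{\kappa+2-n}-1$ solves \eqref{Eq} in $\Wo p$ with $f=0$.
\item The necessity in Theorem \ref{T1} concerns the mapping properties of $L$. We do not claim that \eqref{Main} fails for each individual drift outside $BMO^{-1}$. Nor do we identify the best constants in Theorem \ref{T3}.
\end{itemize}

Section \ref{Aux} collects known tools. Theorem \ref{T1} is proved in Section \ref{Higher}, Theorem \ref{T2} in Section \ref{Holder}, and Theorems \ref{T3} and \ref{T4} in Section \ref{Sharp}. The Appendix contains the proof of a local criterion for membership in $BMO^{-1}(\Om)$.

\medskip
Our notation is as follows. Repeated indices are summed, $p'=\frac p{p-1}$, and $\|\cdot\|_p$ is the norm in $L_p(\Om)$. The space $\Wo p(\Om)$ is the closure of $C_0^\infty(\Om)$ in $W^1_p(\Om)$. It carries the norm $\|\nabla u\|_p$, and its elements are extended by zero. The dual of $\Wo{p'}(\Om)$ is $W^{-1}_p(\Om)$. The Morrey norm is
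$$
\|b\|_{L^{r,n-r}(\Om)}:=\sup_{x\in\Om,\ R>0}R^{1-\frac nr}\|b\|_{L_r(B_R(x)\cap\Om)},
$$
and $L^{r,n-r}_w$ is defined in the same way with the weak $L_r$ quasinorm. We write $B_R=B_R(0)$, and $tB$ for the concentric dilate of a ball $B$. The average of $g$ over $B$ is $(g)_B$. The centered maximal function is $\mathcal Mg$, the sharp maximal function is $g^\#(x)=\sup_{B\ni x}(|g-(g)_B|)_B$, and $[g]=\sup g^\#$ is the seminorm in $BMO(\R^n)$. The seminorm $[g]_{BMO(\Om)}$ uses the sets $B_R(x)\cap\Om$, $x\in\Om$, instead of balls. Suprema and oscillations of measurable functions are essential ones. The constant $c$ may change from line to line and never depends on $M$.

\section{Auxiliary results}\label{Aux}

Since $\Om$ is bounded and Lipschitz, there is $\delta_0>0$ such that
\begin{equation}\label{Dens}
|B_R(x)\setminus\Om|\ge\delta_0|B_R|,\qquad x\in\cd\Om,\ R>0.
\end{equation}
Put $d(x)=\dist(x,\cd\Om)$. We shall use Hardy's inequality \cite{Ne}:
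\begin{equation}\label{Hardy}
\|\eta/d\|_s\le c(s,\Om)\,\|\nabla\eta\|_s,\qquad\eta\in\Wo s(\Om),\quad1<s<\infty.
\end{equation}

A ball $B$ is called \emph{admissible} if $4B\subset\Om$. Every bounded open set $U$ has a \emph{Whitney partition}. It consists of balls $B^i$ of radii $r_i$ and nonnegative functions $\psi_i\in C_0^\infty(B^i)$ with $\sum\psi_i=1$ in $U$ and $|\nabla\psi_i|\le c/r_i$. The balls $4B^i$ lie in $U$ and have bounded overlap, and $\dist(\cdot,\cd U)$ is comparable to $r_i$ on $4B^i$. The constants depend only on $n$.

The John--Nirenberg inequality, the duality between the Hardy space $H^1$ and $BMO$, and the boundedness of the Riesz transforms on $BMO$ are used without comment; see \cite{St}. The next four propositions are known.

\begin{proposition}\label{Laplace}
{\rm(i) (\cite{JK})} The operator $-\Delta:\Wo s(\Om)\to W^{-1}_s(\Om)$ is an isomorphism for $\frac32\le s\le3$. If $\cd\Om$ is smooth, this holds for all $s\in(1,\infty)$.

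{\rm(ii) (\cite{Ac,Ca})} If $\cd\Om$ is smooth, $G\in BMO(\R^n)$, and $z\in\Wo2(\Om)$ solves $-\Delta z=\div G$, then $\|\nabla z\|_2+[\nabla z]_{BMO(\Om)}\le c(n,\Om)\,[G]$.
\end{proposition}

\begin{proposition}[\cite{CF}]\label{CF}
If $1<s<r\le n$, then for all $\eta\in C_0^\infty(\R^n)$
$$
\|v\eta\|_{L_s(\R^n)}\le c(n,r,s)\,\|v\|_{L^{r,n-r}(\R^n)}\|\nabla\eta\|_{L_s(\R^n)}.
$$
\end{proposition}

\begin{proposition}[\cite{CLMS}]\label{CLMS}
If $1<p<\infty$, $S\in BMO(\R^n)$ and $u,\eta\in C_0^\infty(\R^n)$, then
$$
\Big|\int S\,(\cd_ju\,\cd_k\eta-\cd_ku\,\cd_j\eta)\,dx\Big|\le c(n,p)\,[S]\,\|\nabla u\|_{L_p(\R^n)}\|\nabla\eta\|_{L_{p'}(\R^n)}.
$$
\end{proposition}

\begin{proposition}\label{FS}
If $2\le p<\infty$ and $g\in L_p(\R^n)$, then $\|g\|_{L_p(\R^n)}\le c(n)\,p\,\|g^\#\|_{L_p(\R^n)}$.
\end{proposition}

\begin{proof}
This is the Fefferman--Stein inequality; we explain the growth of the constant. Let $g^*$ be the decreasing rearrangement and $g^{**}(t)=t^{-1}\int_0^tg^*$. By \cite[Chapter 5, \S7]{BS}, $g^{**}-g^*\le c\,(g^\#)^*$. Hence $g^{**}(t)\le c\int_t^\infty(g^\#)^*(\tau)\,d\tau/\tau$, and this integral operator has norm $p$ on $L_p(0,\infty)$.
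\end{proof}

The following criterion is a dual form of the atomic decomposition of Hardy--Sobolev spaces, cf.\ \cite{ART}. A proof is given in the Appendix.

\begin{proposition}\label{Crit}
Let $1<s<\infty$, and let a scalar distribution $g\in\mathcal D'(\Om)$ satisfy
\begin{equation}\label{Test}
|\langle g,\ph\rangle|\le N\,|B|^{1/s'}\,\|\nabla\ph\|_s
\end{equation}
for all admissible balls $B$ and all $\ph\in C_0^\infty(B)$. Then $g=\div G$ in $\Om$ for some $G\in BMO(\R^n)$ with $[G]\le c(n,\Om)N$.
\end{proposition}

If $\ph\in C_0^\infty(B)$ and $B$ has radius $R$, then $\|\ph\|_\infty\le cR^{1/2}\|\nabla\ph\|_{2n}$. So the components of a field $b\in L^{1,n-1}(\Om)$ satisfy \eqref{Test} with $s=2n$ and $N=c\|b\|_{L^{1,n-1}(\Om)}$. This gives the last inclusion in \eqref{Incl}. The other two follow from the Chebyshev and Kolmogorov inequalities.

\section{Higher integrability of weak solutions}\label{Higher}

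We first estimate the form $\B$. For this we need only the one-sided bound
\begin{equation}\label{Semi}
\langle\div b,\ph^2\rangle\le K\,\|\nabla\ph\|_2^2,\qquad\forall\,\ph\in C_0^\infty(\Om).
\end{equation}
It holds with $K=2/\nu$ under \eqref{Ell} and \eqref{Coer}, and with $K=0$ under \eqref{Sign}. The next proposition will be applied to the potential part of the drift.

\begin{proposition}\label{Pot}
Let $h\in BMO(\R^n)$ and $K\ge0$ satisfy $\langle\Delta h,\ph^2\rangle\le K\int|\nabla\ph|^2dx$ for all $\ph\in C_0^\infty(B_{3\rho}(y))$. Then for every $r\in(1,2)$
$$
\|\nabla h\|_{L_r(B_\rho(y))}\le c(n,r)\,([h]+K)\,\rho^{\frac nr-1}.
$$
\end{proposition}

\begin{proof}
By scaling and homogeneity, let $y=0$, $\rho=1$ and $[h]+K\le1$. A mollification of $h$ at a scale less than $1$ is an average of translates of $h$. It therefore satisfies the same hypotheses with $B_2$ in place of $B_3$. By weak compactness in $L_r$, it suffices to treat smooth $h$. We may also assume $(h)_{B_2}=0$.

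Put $\theta(t)=4-\arctan t$. Fix $0\le\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$. The hypothesis with $\ph=\zeta\,\theta(h)$ gives
$$
2\int\theta|\theta'|\,|\nabla h|^2\zeta^2-2\int\theta^2\zeta\,\nabla h\cdot\nabla\zeta\ \le\ 2\int|\theta'|^2|\nabla h|^2\zeta^2+2\int\theta^2|\nabla\zeta|^2,
$$
where $\theta$ and $\theta'$ are evaluated at $h$. We have $2<\theta<6$ and $|\theta'|=(1+h^2)^{-1}\le1$. Hence
$$
J:=\int\frac{|\nabla h|^2\zeta^2}{1+h^2}\le36\int\zeta|\nabla h||\nabla\zeta|+36\int|\nabla\zeta|^2\le\frac J2+c\int_{B_2}(1+h^2).
$$
All moments of $h$ on $B_2$ are bounded. Thus $J\le c$, and by H\"older's inequality
$$
\|\nabla h\|_{L_r(B_1)}\le J^{1/2}\,\big\|\sqrt{1+h^2}\,\big\|_{L_{2r/(2-r)}(B_1)}\le c.\qedhere
$$
\end{proof}

Now we extend the drift form. Part (ii) below replaces the chain and product rules.

\begin{proposition}\label{Form}
Let $\|b\|_*\le M$ with $M>0$, let \eqref{Semi} hold, and let $2<p<\infty$.
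\begin{itemize}
\item[\rm(i)] The form $\B$ has a unique continuous extension to $W^1_p(\Om)\times\Wo{p'}(\Om)$, and
\begin{equation}\label{Glob}
|\B[u,\eta]|\le c(n,p,\Om)\,(M+K)\,\|\nabla u\|_p\|\nabla\eta\|_{p'}.
\end{equation}
If $B$ is admissible and $\eta\in C_0^\infty(B)$, then
\begin{equation}\label{Loc}
|\B[u,\eta]|\le c(n,p)\,(M+K)\,\|\nabla u\|_{L_p(2B)}\|\nabla\eta\|_{p'}.
\end{equation}
\item[\rm(ii)] If finitely many $u_l\in W^1_p(\Om)$ and $\eta_l\in\Wo p(\Om)$ satisfy $\sum_l\eta_l\nabla u_l=0$ a.e., then $\sum_l\B[u_l,\eta_l]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We start with \eqref{Loc} for smooth $u$. By scaling, let $B=B_1$. Write $b=\div F$ with $[F]\le2M$. Put $\tilde F=\zeta(F-(F)_{B_4})$, where $\zeta\in C_0^\infty(B_4)$ equals $1$ on $B_3$. Then $\tilde F\in L_2(\R^n)$ and $[\tilde F]\le cM$. With $R_{jk}=\cd_j\cd_k\Delta^{-1}$ on $\R^n$, define
$$
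h=R_{kl}\tilde F_{kl},\qquad S_{jk}=R_{kl}\tilde F_{jl}-R_{jl}\tilde F_{kl}.
$$
The matrix $S$ is skew-symmetric, $[S]+[h]\le cM$, and
$$
b=\div S+\nabla h,\qquad\Delta h=\div b\qquad\mbox{in }B_3.
$$
Proposition \ref{Pot} applies to every ball of radius $\rho\le\frac12$ that meets $B_1$. Since $B_1$ is covered by $c(n)$ such balls, the field $v=\chi_{B_1}\nabla h$ satisfies
$$
\|v\|_{L^{r,n-r}(\R^n)}\le c(n,r)\,(M+K),\qquad1<r<2.
$$
For $\eta\in C_0^\infty(B)$, the skew-symmetry of $S$ gives
\begin{equation}\label{Repr}
\B[u,\eta]=\int_B\eta\,v\cdot\nabla u\,dx-\frac12\int_BS_{jk}(\cd_ju\,\cd_k\eta-\cd_ku\,\cd_j\eta)\,dx.
\end{equation}
The first integral is at most $\|v\eta\|_{p'}\|\nabla u\|_{L_p(B)}$, and we apply Proposition \ref{CF} with $s=p'<r<2$. In the second integral we replace $u$ by $\zeta_1(u-(u)_{B_2})$, where $\zeta_1\in C_0^\infty(B_2)$ equals $1$ on $B_1$. Proposition \ref{CLMS} and Poincar\'e's inequality then give \eqref{Loc}.

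Now take a Whitney partition of $\Om$ and $\eta\in C_0^\infty(\Om)$. By bounded overlap and \eqref{Hardy},
$$
\sum_i\|\nabla u\|_{L_p(2B^i)}^p\le c\|\nabla u\|_p^p,\qquad
\sum_i\|\nabla(\psi_i\eta)\|_{p'}^{p'}\le c\int_\Om\Big(|\nabla\eta|+\frac{|\eta|}d\Big)^{p'}\le c\|\nabla\eta\|_{p'}^{p'}.
$$
Applying \eqref{Loc} to each $\psi_i\eta$ and summing with H\"older's inequality, we obtain \eqref{Glob}. Part (i) follows by density.

We turn to (ii). By \eqref{Hardy} and dominated convergence, $\sum_i\psi_i\eta_l$ converges to $\eta_l$ in $\Wo{p'}(\Om)$. So we may assume that all $\eta_l$ have compact support in one admissible ball $B$. Since $p>2$ and $S\in L_s(B)$ for all finite $s$, formula \eqref{Repr} extends by continuity to the pairs $(u_l,\eta_l)$. The first integrals add up to zero by hypothesis. So do the second ones, because
$$
\cd_ju\,\cd_k\eta-\cd_ku\,\cd_j\eta=\cd_k(\eta\,\cd_ju)-\cd_j(\eta\,\cd_ku)\quad\mbox{in }\mathcal D'(B)
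$$
for all $u,\eta\in W^1_2(B)$.
\end{proof}

The extensions for different $p$ agree on their common domain. By density, \eqref{Coer} and \eqref{Id} remain valid for $\eta\in\Wo p(\Om)$. In particular every $p$-weak solution satisfies
\begin{equation}\label{Energy}
\|\nabla u\|_2\le\nu^{-1}\|f\|_2.
\end{equation}
Also by density, if $b=\div F$ with $F\in BMO(\R^n)$, then
\begin{equation}\label{Smooth}
\B[\zeta,\eta]=-\int_\Om F_{jk}\,\cd_k(\eta\,\cd_j\zeta)\,dx,\qquad\zeta\in C^\infty(\bar\Om),\ \eta\in\Wo p(\Om).
\end{equation}

The central step of this section is the following a priori estimate.

\begin{proposition}\label{Apriori}
There is $c_0=c_0(n,\nu,\Om)\in(0,1)$ such that, if $\|b\|_*\le M$ and \eqref{Ell}, \eqref{Coer}, \eqref{Range} hold, then
$$
\|\nabla u\|_p\le\frac2\nu\,\|Lu\|_{W^{-1}_p(\Om)},\qquad\forall\,u\in\Wo p(\Om).
$$
\end{proposition}

\begin{proof}
By \eqref{Glob} we may assume $u\in C_0^\infty(\Om)$ and $\|\nabla u\|_p=1$. In this proof functions may be complex-valued, and the forms are extended bilinearly.

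For $G\in L_{3/2}(\Om)$ let $PG\in\Wo{3/2}(\Om)$ solve $\Delta PG=\div G$. By Proposition \ref{Laplace}, the norms of $\nabla P$ on $L_{3/2}$ and on $L_3$ are at most some $A=A(n,\Om)\ge1$. On $L_2$ this operator is an orthogonal projection.

Define $\theta\in(0,1)$ by $\frac1p=\frac12-\frac\theta6$, so that $\theta\le\frac32(p-2)$. Put $e=\nabla u/|\nabla u|$ and
$$
G_z=|\nabla u|^{p(\frac12-\frac z6)}e,\qquad H_z=|\nabla u|^{p(\frac12+\frac z6)}e,
$$
with $G_z=H_z=0$ where $\nabla u=0$. In the strip $-1<\Re z<2$ these are bounded holomorphic functions with values in $L_3(\Om)$. Hence $u_z=PG_z$ and $\eta_z=PH_z$ belong to $\Wo3(\Om)$, and
$$
\Phi(z):=\E[u_z,\eta_z]-\nu\int_\Om\nabla u_z\cdot\nabla\eta_z\,dx
$$
is bounded and holomorphic in that strip.

If $\Re z=0$, then $H_z=\overline{G_z}$, and so $\eta_z=\overline{u_z}$. Applying \eqref{Coer} to the real and imaginary parts of $u_z$, we get $\Re\Phi(z)\ge0$.

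If $\Re z=1$, then $\|G_z\|_3=\|H_z\|_{3/2}=1$. By \eqref{Glob} with exponent $3$, we get $|\Phi(z)|\le C_1(1+M)$, where $C_1=C_1(n,\nu,\Om)$.

Thus the bounded harmonic function $\Re\Phi(z)+C_1(1+M)\Re z$ is nonnegative on the boundary of the strip $0<\Re z<1$. It is therefore nonnegative inside, and
$$
\Re\Phi(\theta)\ge-C_1(1+M)\,\theta.
$$
At $z=\theta$ we have $G_\theta=\nabla u$, $u_\theta=u$ and $H_\theta=|\nabla u|^{p-2}\nabla u$. By the definition of $P$,
$$
\int_\Om\nabla u\cdot\nabla\eta_\theta\,dx=\int_\Om\nabla u\cdot H_\theta\,dx=1.
$$
The Riesz--Thorin theorem between $L_2$ and $L_{3/2}$ gives $\|\nabla\eta_\theta\|_{p'}\le A^\theta\|H_\theta\|_{p'}=A^\theta$. Consequently
$$
A^\theta\,\|Lu\|_{W^{-1}_p(\Om)}\ \ge\ \E[u,\eta_\theta]\ \ge\ \nu-C_1(1+M)\,\theta.
$$
By \eqref{Range}, $(1+M)\theta\le\frac32c_0$. The claim follows if $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
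Let $\|b\|_*\le M$ and let $p$ satisfy \eqref{Range}. By Proposition \ref{Form}, the operators $L_t=tL-(1-t)\Delta$, $0\le t\le1$, are bounded from $\Wo p(\Om)$ to $W^{-1}_p(\Om)$. Their coefficients satisfy the hypotheses of Proposition \ref{Apriori} with the same $\nu$ and $M$. Since $p<3$, the operator $L_0$ is an isomorphism. By the method of continuity, so is $L_1=L$. This proves (c), unique solvability and \eqref{Main}.

Clearly (c) implies (b). Assume (b). Then $|\B[u,\eta]|\le N\|\nabla u\|_p\|\nabla\eta\|_{p'}$ for some $N$ and all $u,\eta\in C_0^\infty(\Om)$. Let $B=B_R(y)$ be admissible. Take $u=\zeta(x)(x_j-y_j)$, where $\zeta\in C_0^\infty(2B)$, $0\le\zeta\le1$, $\zeta=1$ on $B$ and $|\nabla\zeta|\le2/R$. For $\eta\in C_0^\infty(B)$ we obtain
$$
|\langle b_j,\eta\rangle|=|\B[u,\eta]|\le cN|B|^{1/p}\|\nabla\eta\|_{p'}.
$$
Proposition \ref{Crit} with $s=p'$ gives (a).
\end{proof}

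Theorem \ref{T1} also covers nonzero boundary data and implies stability under approximation.

\begin{corollary}\label{Stab}
Let $(a,b)$ and $(a_k,b_k)$ satisfy \eqref{Ell} and \eqref{Coer} with the same $\nu$. Let $\|b\|_*,\|b_k\|_*\le M$, and let $p$ satisfy \eqref{Range}. For $f\in L_p(\Om)$ and $g\in W^1_p(\Om)$ there is exactly one $u\in g+\Wo p(\Om)$ with $Lu=-\div f$. Suppose in addition that $b,b_k\in L_1(\Om)$ and
$$
a_k\to a,\ \ b_k\to b\ \mbox{ in }L_1(\Om),\qquad f_k\to f\ \mbox{ in }L_p(\Om),\qquad g_k\to g\ \mbox{ in }W^1_p(\Om).
$$
Then the corresponding solutions $u_k$ converge to $u$ in $W^1_p(\Om)$.
\end{corollary}

\begin{proof}
By \eqref{Glob}, $L$ and the operators $L^{(k)}$ with coefficients $a_k,b_k$ are uniformly bounded from $W^1_p(\Om)$ to $W^{-1}_p(\Om)$. So the first claim follows from Theorem \ref{T1}. By Proposition \ref{Apriori}, applied to $L^{(k)}$ and $u_k-u-(g_k-g)$, it remains to show that $L^{(k)}u\to Lu$. By uniform boundedness it suffices to check this with $u$ replaced by $w\in C^\infty(\bar\Om)$.

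Clearly $(a_k-a)\nabla w\to0$ in $L_p$. The functions $h_k=(b_k-b)\cdot\nabla w$ tend to zero in $L_1$ and are bounded in $W^{-1}_3$. The solutions of $-\Delta z_k=h_k$ are therefore bounded in $\Wo3(\Om)$. Testing with the truncation of $z_k$ at the levels $\pm\lambda$, we find
$$
\|\nabla z_k\|_2^2\le\lambda\|h_k\|_1+\|\nabla z_k\|_3^2\,|\{|z_k|\ge\lambda\}|^{1/3}\le\lambda\|h_k\|_1+\lambda^{-1}\|\nabla z_k\|_3^2\|z_k\|_3.
$$
Hence $\nabla z_k\to0$ in $L_2$, and so in $L_p$, because $p<3$. Thus $h_k\to0$ in $W^{-1}_p(\Om)$.
\end{proof}

The approximating drifts in \cite[Theorem 3]{KV} are bounded in $L^{1,n-1}(\Om)$, the operators are uniformly coercive, and the boundary data converge in $W^1_p(\Om)$ for some $p>2$. So Corollary \ref{Stab} gives the conclusion of that theorem without the extra integrability of $b$.

\section{H\"older continuity of weak solutions}\label{Holder}

In this section $n\ge3$, $\|b\|_*\le M$, and \eqref{Ell} and \eqref{Coer} hold. We put $m=1+M$ and $\beta=1-\frac nq$. We begin with a maximum estimate that does not involve $M$.

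\begin{proposition}\label{Bdd}
Let $f\in L_q(\Om)$, $q>n$, vanish outside a ball of radius $R$. Then the solution of \eqref{Eq} satisfies $\|u\|_\infty\le c(n,\nu,q)\,R^\beta\|f\|_q$.
\end{proposition}

\begin{proof}
By scaling and homogeneity, let $R=1$ and $\|f\|_q=1$. For $k\ge0$ put $w=(u-k)_+$ and $A_k=\{u>k\}$. Since $w\nabla u=w\nabla w$, Proposition \ref{Form}(ii) gives $\E[u,w]=\E[w,w]$. By \eqref{Coer}, \eqref{Id} and Sobolev's inequality,
$$
(l-k)\,|A_l|^{\frac12-\frac1n}\le c\|\nabla w\|_2\le c\|f\|_{L_2(A_k)}\le c\min\{1,|A_k|\}^{\frac12-\frac1q},\qquad l>k.
$$
In particular $|A_1|\le c$. As $\frac12-\frac1q>\frac12-\frac1n$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KiS} yields $u\le c$. The same applies to $-u$.
\end{proof}

The dependence on $M$ enters through the following growth lemma. We apply Moser's iteration to a logarithm divided by $m$. After this normalization $m$ cancels from the energy inequality.

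\begin{proposition}\label{Growth}
Let $u$ be a bounded $p$-weak solution of \eqref{Eq}, with $f=0$ in $\Om\cap B_{2R}(x_0)$. Let $k\in\R$ and $\delta>0$ satisfy
$$
|\{u\le k\}\cap B_R(x_0)|\ge\delta|B_R|.
$$
Assume that either $B_{2R}(x_0)\subset\Om$ or $k\ge0$. Then, with $C=C(n,\nu,\delta)$,
$$
\sup_{B_R(x_0)}(u-k)_+\le\big(1-e^{-Cm}\big)\sup_{B_{2R}(x_0)}(u-k)_+.
$$
\end{proposition}

\begin{proof}
By scaling, let $x_0=0$ and $R=1$. Write $b=\div F$ with $[F]\le m$ and $(F)_{B_2}=0$. Put $g=1+|F|/m$. Then $\|g\|_{L_t(B_2)}\le c(n,t)$ for every finite $t$.

Fix $H>\sup_{B_2}(u-k)_+$ and define
$$
\ell(t)=\frac1m\log\frac H{H+k-t}\quad(t<k+H),\qquad W=\ell(u)_+\quad\mbox{in }B_2.
$$
The function $W$ is bounded and vanishes where $u\le k$. For $s\ge6$ let $\phi=\ell_+^{s/2}$. This is a $C^2$ function, and since $\ell''=m(\ell')^2$,
\begin{equation}\label{Convex}
\phi\phi'=\tfrac s2\,\ell_+^{s-1}\ell',\qquad\phi\phi''\ge\tfrac{sm}2\,\ell_+^{s-1}(\ell')^2.
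\end{equation}

\emph{Step 1: the energy inequality.} Let $w=\phi(u)$ and $\zeta\in C_0^\infty(B_2)$, $0\le\zeta\le1$. The functions $\zeta w$, $\zeta w^2$ and $\eta=\zeta^2w\,\phi'(u)$ belong to $\Wo p(\Om)$, because either $B_2\subset\Om$ or $\phi(0)=0$. We have
$$
\eta\nabla u=\zeta w\,\nabla(\zeta w)-\zeta w^2\,\nabla\zeta.
$$
By Proposition \ref{Form}(ii), $\B[u,\eta]=\B[\zeta w,\zeta w]-\B[\zeta,\zeta w^2]$. Expanding the principal part and using \eqref{Smooth}, we write the equation $\E[u,\eta]=0$ as
\begin{multline*}
\int\zeta^2w\,\phi''(u)\,a\nabla u\cdot\nabla u+\E[\zeta w,\zeta w]\\
=\int\Big(w^2a\nabla\zeta\cdot\nabla\zeta-\zeta w\,(a-a^T)\nabla w\cdot\nabla\zeta-F_{ij}\,\cd_j(\zeta w^2\cd_i\zeta)\Big).
\end{multline*}
The term $\E[\zeta w,\zeta w]$ is nonnegative. By \eqref{Convex} and the bound $1+|F|\le mg$,
$$
sm\int\zeta^2W^{s-1}|\nabla W|^2\le cm\int g\Big(s\,\zeta|\nabla\zeta|\,W^{s-1}|\nabla W|+W^s\big(|\nabla\zeta|^2+|\nabla^2\zeta|\big)\Big).
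$$
We divide by $sm$ and use Young's inequality:
\begin{equation}\label{Cacc}
\int\zeta^2W^{s-1}|\nabla W|^2\le c(n,\nu)\int g^2\,(W^{s-1}+W^s)\big(|\nabla\zeta|^2+|\nabla^2\zeta|\big).
\end{equation}
The integrals may be taken over $B_2$, since $W=0$ in $B_2\setminus\Om$.

\emph{Step 2: iteration.} Put $V=\max\{W,1\}$, $\sigma=s+1\ge7$ and $\kappa=\sqrt{n/(n-2)}$. Let $1\le\rho<r\le2$. The function $V^{\sigma/2}-1$ vanishes on a subset of $B_1$ of measure at least $\delta|B_1|$. So the Sobolev--Poincar\'e inequality in $B_\rho$, \eqref{Cacc} and H\"older's inequality give
$$
\|V\|_{L_{\kappa^2\sigma}(B_\rho)}^\sigma\le c+c\int_{B_\rho}|\nabla V^{\sigma/2}|^2
\le\frac{c\,\sigma^2}{(r-\rho)^2}\int_{B_r}g^2V^{\sigma-1}
\le\frac{c\,\sigma^2}{(r-\rho)^2}\,\|V\|_{L_{\kappa\sigma}(B_r)}^{\sigma-1},
$$
with $c=c(n,\nu,\delta)\ge1$. We iterate this with $\sigma_j=7\kappa^j$ and the radii $\rho+2^{-j}(r-\rho)$, $j\ge0$. For $\Psi(\rho)=\sup_{B_\rho}V$ we obtain
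$$
\Psi(\rho)\le\frac c{(r-\rho)^N}\,\|V\|_{L_{7\kappa}(B_r)}^\vartheta\le\frac c{(r-\rho)^N}\,\Psi(r)^\vartheta,
$$
where $N=\sum_j2/\sigma_j$ and $\vartheta=\prod_j(1-1/\sigma_j)\in(0,1)$.

For $\rho_i=2-2^{-i}$ this reads $\log\Psi(\rho_i)\le c(1+i)+\vartheta\log\Psi(\rho_{i+1})$. Since $\Psi(2)<\infty$, it follows that $\log\Psi(1)\le c\sum_i(1+i)\vartheta^i$. Thus $W\le C(n,\nu,\delta)$ in $B_1$, that is, $u-k\le(1-e^{-Cm})H$ there. It remains to let $H$ decrease to $\sup_{B_2}(u-k)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\|f\|_q=1$. By Proposition \ref{Bdd}, $\|u\|_\infty\le c$. Fix $x_0\in\bar\Om$ and $R>0$; in this proof all balls are centered at $x_0$. Let $u_1$ be the solution with right-hand side $f\chi_{B_{8R}}$, and put $u_2=u-u_1$. Then $\|u_1\|_\infty\le cR^\beta$, and $u_2$ is a bounded solution whose right-hand side vanishes in $B_{8R}$.

If $B_{2R}\subset\Om$, let $k$ be a median of $u_2$ in $B_R$. We apply Proposition \ref{Growth} to $(u_2,k)$ and $(-u_2,-k)$ with $\delta=\frac12$. Otherwise $B_{2R}$ meets $\cd\Om$, and $|B_{4R}\setminus\Om|\ge2^{-n}\delta_0|B_{4R}|$ by \eqref{Dens}. We then apply Proposition \ref{Growth} to $\pm u_2$ with $k=0$ and radius $4R$. In either case, adding the two inequalities gives
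$$
\osc_{B_R}u_2\le(1-e^{-Cm})\osc_{B_{8R}}u_2,\qquad C=C(n,\nu,\Om).
$$

Put $C_0=C+2$ and $\mu_0=e^{-C_0m}$. Then $1-e^{-Cm}\le8^{-2\mu_0}$, and so
$$
\osc_{B_R}u\le8^{-2\mu_0}\osc_{B_{8R}}u+cR^\beta.
$$
Let $\omega_j$ be the oscillation of $u$ in the ball of radius $8^{-j}$, and let $\mu=\min\{\beta,\mu_0\}$. By iteration,
$$
8^{\mu j}\omega_j\le c\sum_{i=0}^j8^{-(2\mu_0-\mu)(j-i)}\,8^{-(\beta-\mu)i}.
$$
The numbers $2\mu_0-\mu$ and $\beta-\mu$ are nonnegative and their sum is at least $\beta$. One of them is thus at least $\beta/2$, and the sum over $i$ does not exceed $(1-8^{-\beta/2})^{-1}$. Hence $\omega_j\le c\,8^{-\mu j}$ with $c$ independent of $x_0$ and $M$. Together with the bound for $\|u\|_\infty$, this proves the theorem.
\end{proof}

\section{Optimality of the results}\label{Sharp}

In this section $a=I$ and, after a translation, $0\in\Om$. The lower bounds in Theorem \ref{T3} for small $M$ rest on the following estimate, in which the linear growth in $p$ is essential.

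\begin{proposition}\label{Small}
Let $\cd\Om$ be smooth, $\div b\le0$ and $\|b\|_*\le M$. For $u\in W^1_3(\Om)$ let $Tu\in\Wo3(\Om)$ solve $-\Delta Tu=b\cdot\nabla u$. Then, with $C_2=C_2(n,\Om)$,
$$
\|\nabla Tu\|_p\le C_2\,Mp\,\|\nabla u\|_p,\qquad u\in\Wo p(\Om),\quad4\le p<\infty.
$$
\end{proposition}

\begin{proof}
By \eqref{Glob} with $K=0$ and Proposition \ref{Laplace}, $T$ is bounded from $W^1_p$ to $\Wo p$ for each $p\ge3$, and $\|\nabla Tu\|_3\le cM\|\nabla u\|_3$. Suppose $u$ is Lipschitz. By \eqref{Loc} with $p=3$, the distribution $b\cdot\nabla u$ satisfies \eqref{Test} with $s=\frac32$ and $N=cM\|\nabla u\|_\infty$. Propositions \ref{Crit} and \ref{Laplace}(ii) then give
$$
\|\nabla Tu\|_2+[\nabla Tu]_{BMO(\Om)}\le cM\|\nabla u\|_\infty.
$$
Let $E$ be the extension from $\Om$ to $\R^n$ by reflection along the normals followed by a fixed smooth cut-off. It is bounded in every $L_s$, and $[Eg]\le c(\|g\|_2+[g]_{BMO(\Om)})$. So the sublinear operator $Qu=(E\nabla Tu)^\#$ satisfies
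$$
\|Qu\|_{L_3(\R^n)}\le cM\|\nabla u\|_3,\qquad\|Qu\|_{L_\infty(\R^n)}\le cM\|\nabla u\|_\infty.
$$

Let $u\in C_0^\infty(\Om)$ and $h=\mathcal M|\nabla u|$. We have $|u(x)-u(y)|\le c|x-y|(h(x)+h(y))$. So for each $\lambda>0$ there is a $c\lambda$-Lipschitz function $u_\lambda$ on $\R^n$ that equals $u$ on $\{h\le\lambda\}$. Then $|\nabla(u-u_\lambda)|\le ch\chi_{\{h>\lambda\}}$ a.e., and $Qu\le Q(u-u_\lambda)+cM\lambda$. For a suitable $c_1$, Chebyshev's inequality yields
$$
|\{Qu>c_1M\lambda\}|\le c\lambda^{-3}\int_{\{h>\lambda\}}h^3\,dx.
$$
We multiply by $p\lambda^{p-1}$ and integrate in $\lambda$:
$$
\|Qu\|_{L_p(\R^n)}^p\le(c_1M)^p\,\frac{cp}{p-3}\,\|h\|_{L_p(\R^n)}^p.
$$
Hence $\|Qu\|_{L_p(\R^n)}\le cM\|\nabla u\|_p$, uniformly in $p\ge4$. The claim follows from Proposition \ref{FS} and density.
\end{proof}

For the upper bounds we construct explicit solutions. Let $\Gamma=\{x'=0\}$, $r=|x'|$ and $x''=(x_3,\dots,x_n)$. Fix $\zeta=\zeta_1(x')\zeta_2(x'')\in C_0^\infty(\Om)$, with both factors equal to $1$ near the origin. We use two simple facts. First, $C_0^\infty(\Om\setminus\Gamma)$ is dense in $\Wo{p'}(\Om)$ for $p>2$. So for $u\in\Wo p(\Om)$ and bounded $f$ it suffices to verify the equation outside $\Gamma$. Second, integration in $x_1$ shows that every bounded function on $\Om$ has the form $-\div f$ with $f$ bounded.

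\begin{proposition}\label{Ex}
{\rm(i)} Let $b=b_\alpha$, and define $\gamma\in(0,1)$ by $\gamma(\gamma+\alpha)=1$. For some bounded $f$ the solution lies neither in $W^1_p(\Om)$ for $p\ge\frac2{1-\gamma}$ nor in $C^\mu(\bar\Om)$ for $\mu>\gamma$. Moreover,
$$
\frac2{1-\gamma}\le2+\frac4\alpha,\qquad\gamma\le\frac1{1+\alpha/2}.
$$

{\rm(ii)} Let $n\ge3$ and $t>0$. There are a drift with $\div b\le0$ and $|b|\le5t/|x|$, and a bounded $f$, such that the solution does not lie in $C^\mu(\bar\Om)$ if $c(n)e^{-t/2}<\mu<1$.
\end{proposition}

\begin{proof}
(i) In polar coordinates one checks that $U=r^{\gamma-1}x_1$ satisfies $LU=0$ outside $\Gamma$. Put $u=\zeta U$. Outside $\Gamma$ we have $Lu=-2\nabla\zeta\cdot\nabla U+UL\zeta$. This is bounded, since $\nabla U$ and $b$ have only $x'$-components and $\nabla_{x'}\zeta$ vanishes near $\Gamma$. The function $u$ lies in $\Wo p(\Om)$ exactly for $p<\frac2{1-\gamma}$, and in $C^\mu(\bar\Om)$ exactly for $\mu\le\gamma$. By uniqueness, it is the solution. The two inequalities follow from $\frac\gamma{1-\gamma}=\frac{1+\gamma}\alpha\le\frac2\alpha$.

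(ii) Let $\omega=x/|x|$, $h=-4t\log|x|-t\omega_1^2$ and $b=\nabla h$. Then $|b|\le5t/|x|$. Since $n\ge3$,
$$
\div b=-\frac t{|x|^2}\big(4(n-2)+2-2n\omega_1^2\big)\le0\quad\mbox{in }\mathcal D'(\R^n).
$$
Let $\lambda$ be the least positive eigenvalue of the operator $-e^{-t\omega_1^2}\div_\omega(e^{t\omega_1^2}\nabla_\omega\,\cdot\,)$ on the unit sphere, and let $Y$ be an eigenfunction. We insert in the Rayleigh quotient the odd function $\max\{-1,\min\{1,2\omega_1\}\}$. Its gradient is supported where $\omega_1^2\le\frac14$, and its modulus is $1$ where $\omega_1^2\ge\frac34$. Therefore $\lambda\le c(n)e^{-t/2}$.

Define $\gamma>0$ by $\gamma(\gamma+n-2+4t)=\lambda$, so that $\gamma\le\lambda$. Since $L=-e^h\div(e^{-h}\nabla\,\cdot\,)$, the function $U=|x|^\gamma Y(\omega)$ satisfies $LU=0$ for $x\ne0$. Hence $u=\zeta U\in\Wo n(\Om)$ is the solution for a bounded $f$. It is not in $C^\mu(\bar\Om)$ for $\mu>\gamma$.
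\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $1/r$ belongs to $L^{2,n-2}_w(\Om)$, and $1/|x|\le1/r$. So if $\alpha=t=cM$ with $c$ small, the drifts in Proposition \ref{Ex} have norm at most $M$ both in $L^{2,n-2}_w(\Om)$ and in $BMO^{-1}(\Om)$. Part (i) gives $p_*-2\le C/M$ and $\mu_*\le(1+cM)^{-1}$ for all $M>0$. For $n\ge3$ we use part (ii) when $M$ is large and part (i) otherwise. This gives $\mu_*\le e^{-cM}$ for all $M>0$.

By \eqref{Incl}, it suffices to prove the lower bounds for the norm $\|b\|_*$. For $M\ge M_0$, with any fixed $M_0>0$, they follow from Theorems \ref{T1} and \ref{T2}. When $n=2$ we use Morrey's embedding in place of Theorem \ref{T2}; in every dimension it gives $\mu_*\ge1-n/p_*$.

Finally, let $\cd\Om$ be smooth and let $M$ be so small that $p:=(2C_2M)^{-1}\ge2n$. By Proposition \ref{Small}, the norm of $T$ on $\Wo p(\Om)$ is at most $\frac12$. Thus $L=-\Delta(I+T)$ is an isomorphism onto $W^{-1}_p(\Om)$. Hence $p_*-2\ge p/2=(4C_2M)^{-1}$ and $\mu_*\ge1-2nC_2M$. Since $2nC_2M\le\frac12$, the last bound implies those stated for $\mu_*$.
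\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $\chi_\ep=\chi(r/\ep)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $u_\ep=\zeta\chi_\ep r^{-\alpha}\in C_0^\infty(\Om\setminus\Gamma)$. Outside $\Gamma$ we have $\div b=0$ and $\nabla r^{-\alpha}=r^{-\alpha}b$. Therefore
$$
Lu_\ep=-\div(\nabla u_\ep-bu_\ep)=-\div\big(r^{-\alpha}\chi_\ep\nabla\zeta\big)-\div\big(r^{-\alpha}\zeta\nabla\chi_\ep\big).
$$
The first field on the right is bounded in $L_2$, because $\alpha<1$. The $L_p$ norm of the second is at most $c\,\ep^{2/p-1-\alpha}$, which tends to zero. Suppose the $L_p$ estimate were true. By \eqref{Energy}, $u_\ep$ would then be the sum of a family bounded in $\Wo2(\Om)$ and a family tending to zero in $\Wo p(\Om)$. The limit $\zeta r^{-\alpha}$ would belong to $W^1_2(\Om)$, which is false.

(ii) Fix $w\in C_0^\infty(\Om)$ with $w(x)=x_2$ near the origin. For $\ph\in C_0^\infty(\R)$ with $\sup|\ph|$ small, put
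$$
b(x)=\ph''(x_1)\,e_2,\qquad u(x)=w\big(x+\ph(x_1)e_2\big).
$$
Then $\div b=0$ and $u\in C_0^\infty(\Om)$. In $Lu$ the terms containing $\ph''$ cancel:
$$
Lu=-\big(\Delta w+2\ph'\,\cd_1\cd_2w+(\ph')^2\,\cd_2^2w\big)\big(x+\ph(x_1)e_2\big).
$$
Integrating in $x_1$, we get $Lu=-\div f$ with $\|f\|_\infty\le c\,(1+\|\ph'\|_{L_2(\R)}^2)$. In a fixed neighbourhood of the origin, $\cd_1u=\ph'(x_1)$.

Now take $\psi\in C_0^\infty(-2\pi,2\pi)$ with $\psi=1$ on $[-\pi,\pi]$, and set
$$
\ph(t)=\Big(\frac\ep N\Big)^{1/2}\sum_{j=1}^N\ph_j(t/\ep),\qquad\ph_j(t)=2^{-j}\psi(t)\sin(2^jt).
$$
Then $\sup|\ph|\le c\,\ep^{1/2}$. By orthogonality, $\|\ph'\|_{L_2(\R)}\le c$ and $\int_{-\pi\ep}^{\pi\ep}(\ph')^2dt=\pi$. So for small $\ep$ we have $\|f\|_\infty\le c$ and, by H\"older's inequality, $\|\nabla u\|_p\ge c\,\ep^{1/p-1/2}$ for $p>2$.

The norm of $b$ in $\dot B^{-1}_{\infty,s}$ is the $\ell_s(\mathbb Z)$ norm of the sequence $2^{-l}\sup|\Delta_lb|$, where $\Delta_l$ are the Littlewood--Paley projections. Since $|\ph_j|\le c2^{-j}$ and $|\ph_j''|\le c2^j$, we have $2^{-l}\sup|\Delta_l\ph_j''|\le c2^{-|l-j|}$. Using the scale invariance of the norm, we obtain
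$$
\|b\|_{\dot B^{-1}_{\infty,s}}\le c\,\ep^{-1/2}N^{1/s-1/2}.
$$
It remains to take $\ep=1/k$ and $N=2^k$ with $k$ large.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{Crit}]
By \eqref{Test} and a finite partition of unity, $g$ extends continuously to the functions in $W^1_s$ supported in any fixed compact subset of $\Om$. Inequality \eqref{Test} remains valid for such functions with compact support in $B$.

\emph{Step 1.} Let $w$ be a Lipschitz function with compact support in $\Om$. We claim that
\begin{equation}\label{Lip}
|\langle g,w\rangle|\le cN\,\|\nabla w\|_\infty\,|\{w\ne0\}|.
\end{equation}
Take a Whitney partition of the open set $U=\{w\ne0\}$. Its balls are admissible. Since $w=0$ on $\cd U$, we have $|w|\le cr_i\|\nabla w\|_\infty$ on $B^i$, and hence $|\nabla(\psi_iw)|\le c\|\nabla w\|_\infty$. The series $\sum_i\psi_iw$ converges to $w$ in $W^1_s$. Applying \eqref{Test} to each term and using $\sum_i|B^i|\le c|U|$, we obtain \eqref{Lip}.

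\emph{Step 2.} Let $\ph\in C_0^\infty(\Om)$. By the theorem of Koskela and Saksman \cite[Theorem 1]{KS}, there is $h:\R^n\to[0,\infty]$ such that
$$
|\ph(x)-\ph(y)|\le|x-y|\,(h(x)+h(y))\quad(x\ne y),\qquad\|h\|_{L_1(\R^n)}\le c\|\nabla\ph\|_{H^1(\R^n)}.
$$
For $k\in\mathbb Z$ put
$$
E_k=\{h>2^k\},\qquad U_k=E_k\cup\{\mathcal M\chi_{E_k}\ge2^{-n}\delta_0\}.
$$
Then $U_{k+1}\subset U_k$ and $|U_k|\le c|E_k|$. If $y\in\Om\setminus U_k$, then by \eqref{Dens} the ball $B_{2d(y)}(y)$ contains a point outside $\Om\cup E_k$. Hence $|\ph(y)|\le2^{k+2}d(y)$. Define
$$
\ph_k^\pm(x)=\sup_{y\in\Om\setminus U_k}\big(\pm\ph(y)-2^{k+3}|x-y|\big)_+,\qquad\ph_k=\ph_k^+-\ph_k^-,
$$
where the supremum is the pointwise one and equals $0$ if the set is empty.

The function $\ph_k$ is $2^{k+4}$-Lipschitz and coincides with $\ph$ on $\Om\setminus U_k$. If $\ph_k(x)\ne0$, then $|x-y|<d(y)/2$ for some $y\in\supp\ph$. So all $\ph_k$ are supported in one compact subset of $\Om$. By \eqref{Lip}, $\langle g,\ph_k\rangle\to0$ as $k\to-\infty$. Also by \eqref{Lip}, $\langle g,\ph-\ph_k\rangle\to0$ as $k\to+\infty$, because $2^k|E_k|\to0$. Since $\ph_{k+1}-\ph_k$ vanishes outside $U_k$,
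$$
|\langle g,\ph\rangle|\le\sum_k|\langle g,\ph_{k+1}-\ph_k\rangle|\le cN\sum_k2^k|E_k|\le cN\|\nabla\ph\|_{H^1(\R^n)}.
$$
By the Hahn--Banach theorem, the functional $\nabla\ph\mapsto\langle g,\ph\rangle$ extends to all vector fields in $H^1(\R^n)$ with the same bound. Hence there is $G\in BMO(\R^n)$ with $[G]\le cN$ and $\langle g,\ph\rangle=-\int G\cdot\nabla\ph\,dx$ for all $\ph\in C_0^\infty(\Om)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} P.~Acquistapace, \emph{On BMO regularity for linear elliptic systems}, Ann. Mat. Pura Appl. 161 (1992), 231--269.

\bibitem{ART} P.~Auscher, E.~Russ, P.~Tchamitchian, \emph{Hardy Sobolev spaces on strongly Lipschitz domains of $\R^n$}, J. Funct. Anal. 218 (2005), 54--109.

\bibitem{BS} C.~Bennett, R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BG} E.~Bombieri, E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

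\bibitem{Ca} S.~Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. 69 (1965), 321--381.

\bibitem{CS} M.~Chernobai, T.~Shilkin, \emph{Elliptic equations with a singular drift from a weak Morrey space}, arXiv:2208.10909.

\bibitem{CF} F.~Chiarenza, M.~Frasca, \emph{A remark on a paper by C.~Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer, S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{FP} J.~F\"oldes, T.~Phan, \emph{On higher integrability estimates for elliptic equations with singular coefficients}, arXiv:1804.03180.

\bibitem{FV} S.~Friedlander, V.~Vicol, \emph{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 283--301.

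\bibitem{Gu} A.~Guerra, \emph{On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.

\bibitem{Ha} T.~Hara, \emph{A refined subsolution estimate of weak subsolutions to second order linear elliptic equations with a singular vector field}, Tokyo J. Math. 38 (2015), 75--98.

\bibitem{IS} T.~Iwaniec, C.~Sbordone, \emph{Weak minima of variational integrals}, J. Reine Angew. Math. 454 (1994), 143--161.

\bibitem{JK} D.~Jerison, C.~Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{KT} H.~Kim, T.-P.~Tsai, \emph{Existence, uniqueness, and regularity results for elliptic equations with drift terms in critical weak spaces}, arXiv:1811.03201.

\bibitem{KiS} D.~Kinderlehrer, G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{KV} D.~Kinzebulatov, R.~Vafadar, \emph{On divergence-free (form-bounded type) drifts}, arXiv:2209.04537.

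\bibitem{KV2} D.~Kinzebulatov, R.~Vafadar, \emph{SDEs with critical general distributional drifts: sharp solvability and blow-ups}, arXiv:2506.09244.

\bibitem{KS} P.~Koskela, E.~Saksman, \emph{Pointwise characterizations of Hardy--Sobolev functions}, Math. Res. Lett. 15 (2008), 727--744.

\bibitem{Kw} H.~Kwon, \emph{Existence and uniqueness of weak solution in $W^{1,2+\ep}$ for elliptic equation with drifts in weak-$L^n$ spaces}, arXiv:2011.07524.

\bibitem{LP} L.~Li, J.~Pipher, \emph{Boundary behavior of solutions of elliptic operators in divergence form with a BMO anti-symmetric part}, arXiv:1712.06705.

\bibitem{MP} S.~Mayboroda, A.~Pacati, \emph{Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains}, arXiv:2610.19983.

\bibitem{MV} V.~G.~Maz'ya, I.~E.~Verbitsky, \emph{Form boundedness of the general second order differential operator}, Comm. Pure Appl. Math. 59 (2006), 1286--1329.

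\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{NU} A.~I.~Nazarov, N.~N.~Ural'tseva, \emph{The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients}, St. Petersburg Math. J. 23 (2012), 93--115.

\bibitem{Ne} J.~Ne\v cas, \emph{Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle}, Ann. Scuola Norm. Sup. Pisa 16 (1962), 305--326.

\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012), 505--540.

\bibitem{Sh} I.~Ya.~Shneiberg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), no.~2, 214--229.

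\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Zh} V.~V.~Zhikov, \emph{Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms}, Funct. Anal. Appl. 38 (2004), 173--183.

\end{thebibliography}

\end{document}
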